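\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.36cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Induced trees in a $3$-connected cubic graph \\ and the minimum feedback vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coherent decycling partition of a cubic graph splits its vertices into an induced tree and a set spanning at most one edge. In 2023, Nedela, Seifrtov\'a, and \v{S}koviera conjectured that a $3$-connected cubic graph has such a partition if and only if it is upper-embeddable, and they asked whether almost all cubic graphs have one. In this note, we prove the conjecture and answer the question positively. More generally, we show that every $3$-connected cubic graph on $n$ vertices has a minimum feedback vertex set $S$ whose deletion leaves at most $\max\{1,(4|S|-n)/5\}$ components. The proof builds $S$ from spanning trees whose non-tree edges are grouped into incident pairs, and uses a lower bound on edge cuts to place the remaining vertices of $S$ next to one another.
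\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ is a \emph{feedback vertex set} if it meets every cycle of $G$, and $\fvs(G)$ denotes the least size of such a set. We write $v(G)$, $e(G)$, and $c(G)$ for the numbers of vertices, edges, and components of $G$. Suppose that $G$ is cubic and $S$ is a feedback vertex set. Then $3|S|-e(G[S])$ edges meet $S$, and the other $v(G)-|S|-c(G-S)$ edges form the forest $G-S$. Hence
\begin{equation}\label{eq:count}
4|S|-v(G)=2e(G[S])+2c(G-S),
\end{equation}
and in particular $\fvs(G)\ge\lceil (v(G)+2)/4\rceil$.

Speckenmeyer~\cite{S1988} related the feedback vertex sets of a cubic graph to its nonseparating independent sets, and Ueno, Kajitani, and Gotoh~\cite{UKG1988} computed $\fvs(G)$ in polynomial time by matroid parity. A connected graph is \emph{upper-embeddable} if it has a cellular embedding with at most two faces in some orientable surface. By results of Huang and Liu~\cite{HL1997} and Long and Ren~\cite{LR2018}, a connected cubic graph $G$ is upper-embeddable if and only if $\fvs(G)=\lceil (v(G)+2)/4\rceil$. Payan and Sakarovitch~\cite{PS1975} had proved this equality in 1975 for all cyclically $4$-edge-connected cubic graphs.

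Let $S$ be a feedback vertex set of size $\lceil (v(G)+2)/4\rceil$. If $v(G)\equiv2\pmod 4$, then \eqref{eq:count} forces $S$ to be independent and $G-S$ to be a tree. If $v(G)\equiv0\pmod4$, there are two possible outcomes: $G-S$ is a tree and $S$ spans one edge, or $G-S$ has two components and $S$ is independent. Only the first is suitable for the construction of long cycles by Glover and Maru\v{s}i\v{c}~\cite{GM2007}, in which an induced tree of faces is glued into a single disc. Following~\cite{NSS2023}, a partition $\{V(G)\setminus S,S\}$ is a \emph{coherent decycling partition} if $G-S$ is a tree and $e(G[S])\le1$.

\begin{conjecture}[Nedela, Seifrtov\'a, and \v{S}koviera~\cite{NSS2023}]\label{conj:nss}
A $3$-connected cubic graph has a coherent decycling partition if and only if it is upper-embeddable.
\end{conjecture}

Coherent decycling partitions were found by Glover and Maru\v{s}i\v{c}~\cite{GM2007} in arc-transitive cubic graphs of girth at least $6$, and by Nedela and \v{S}koviera in cyclically $5$-edge-connected cubic graphs (see~\cite{NSS2023}). To our knowledge, the strongest earlier result is that of~\cite{NSS2023}. It covers all cyclically $4$-edge-connected cubic graphs, and all $3$-connected cubic graphs whose canonical decomposition along $3$-edge-cuts has at most one factor of odd cycle rank. The same paper gives infinitely many $2$-connected upper-embeddable cubic graphs with no coherent decycling partition. Since a random cubic graph contains a triangle with probability bounded away from zero, its authors also raised the following question.

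\begin{problem}[Nedela, Seifrtov\'a, and \v{S}koviera~\cite{NSS2023}]\label{prob:nss}
Do almost all cubic graphs have a coherent decycling partition?
\end{problem}

In this note, we settle Conjecture~\ref{conj:nss} and Problem~\ref{prob:nss}. Both follow from a theorem that does not assume upper-embeddability.

\begin{theorem}\label{thm:main}
Every $3$-connected cubic graph $G$ has a minimum feedback vertex set $S$ such that
$$c(G-S)\le\max\left\{1,\left\lfloor\frac{4\,\fvs(G)-v(G)}{5}\right\rfloor\right\}.$$
In particular, if $\fvs(G)\le \frac{v(G)}{4}+2$, then some largest induced forest of $G$ is a tree.
\end{theorem}

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj:nss} holds. Moreover, a uniformly random cubic graph on $n$ vertices has a coherent decycling partition with probability tending to $1$ as $n\to\infty$ through even values.
\end{corollary}

\begin{proof}
Let $G$ be a $3$-connected cubic graph. If $G$ is upper-embeddable, then $4\,\fvs(G)-v(G)\le4$. Theorem~\ref{thm:main} gives a minimum feedback vertex set $S$ for which $G-S$ is a tree, and \eqref{eq:count} gives $e(G[S])\le1$. Conversely, a coherent decycling partition yields $4\,\fvs(G)-v(G)\le4$ by \eqref{eq:count}. Thus $\fvs(G)=\lceil(v(G)+2)/4\rceil$, and $G$ is upper-embeddable.

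With probability tending to $1$, a random cubic graph is $3$-connected (Wormald~\cite{W1981}) and satisfies $\fvs(G)=\lceil(n+2)/4\rceil$ (Bau, Wormald, and Zhou~\cite{BWZ2002}). The second statement follows.
\end{proof}

The examples of~\cite{NSS2023} show that $3$-connectivity cannot be replaced by $2$-connectivity in Theorem~\ref{thm:main}. We do not know the best constant in the theorem, but $\frac15$ cannot be replaced by anything below $\frac1{18}$, as the following graphs show. Start with a $3$-connected cubic graph on $q$ vertices. Replace each vertex by a copy of the Petersen graph minus a vertex to obtain $H$, and then replace each vertex of $H$ by a triangle to obtain $G$. The graph $G$ is $3$-connected and cubic, and it consists of $9q$ disjoint triangles joined by the edges of $H$.

The edges outside a spanning tree of $H$ form disjoint paths and cycles, so they can be assigned to distinct ends. Hence one vertex from each triangle suffices to meet all cycles of $G$. This gives $\fvs(G)=9q$ and $4\,\fvs(G)-v(G)=9q$. For any minimum feedback vertex set $S$, contracting the surviving edge of each triangle turns $G-S$ into a family of $c(G-S)$ disjoint paths covering $H$. Each of the $q$ copies contains an end of one of these paths, since the Petersen graph has no Hamilton cycle. Therefore $c(G-S)\ge q/2$.

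\medskip
Our approach comes from the recent proof by Chen, Li, and Wang~\cite{CLW2026} that $\fvs(G)\le e(G)/g$ for planar graphs of girth at least $g$. They take a spanning tree whose non-tree edges, apart from some exceptional ones, are grouped into incident pairs, and they delete one vertex for each pair and each exception. The number of exceptions is controlled by a min--max theorem of Frank~\cite{F1993} together with a lower bound on the edge cuts of the dual graph. Such pairings also underlie~\cite{HL1997,NSS2023}. As our graphs need not be planar, we use the theorem of Nebesk\'y~\cite{N1981} in place of Frank's. The new point is that a lower bound on edge cuts also controls \emph{where} the exceptional vertices can be put. By \eqref{eq:count}, every edge that we manage to place inside $S$ saves one component of $G-S$.

Let $G$ be a cubic graph. For a nonempty set $U\subseteq V(G)$, let $d(U)$ be the number of edges with exactly one end in $U$. The \emph{weight} $w(U)$ is the least integer satisfying
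$$w(U)\ge 2-d(U)\qquad\text{and}\qquad w(U)\equiv-|U|\pmod 4.$$
The weight $w(\cP)$ of a partition $\cP$ is the sum of the weights of its parts, and we put
$$W(G)=\max\{w(\cP):\cP\text{ is a partition of }V(G)\}.$$
A partition of $V(G)$ attaining this maximum is \emph{optimal}. The equality $W(G)=4\,\fvs(G)-v(G)$ is known, in other notation, from~\cite{HL1997,N1981}. We reprove it for $3$-connected graphs with additional control of the forest, in two cases.

\begin{theorem}\label{thm:one}
Let $G$ be a $3$-connected cubic graph whose only optimal partition is $\{V(G)\}$. Then $G$ has a feedback vertex set $S$ such that $4|S|-v(G)\le W(G)$ and $G-S$ is a tree.
\end{theorem}

\begin{theorem}\label{thm:many}
Let $G$ be a $3$-connected cubic graph having an optimal partition with at least two parts. Then $G$ has a feedback vertex set $S$ such that $4|S|-v(G)\le W(G)$ and $c(G-S)\le\max\{1,W(G)/5\}$.
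\end{theorem}

We close this section with some terminology. The \emph{cycle rank} of a connected graph $H$ is $e(H)-v(H)+1$. Since $d(U)\equiv|U|\pmod2$, the weight of $U$ is either $2-d(U)$ or $4-d(U)$. We call $U$ \emph{even} in the first case and \emph{odd} in the second. These words do not refer to $|U|$: if $G[U]$ is connected, then its cycle rank is $(|U|-d(U)+2)/2$, which is odd exactly when $U$ is odd. A single vertex is even and has weight $-1$. We will often use that every partition of $U$ has weight congruent to $-|U|$ modulo $4$.

\begin{observation}\label{obs:lower}
Every feedback vertex set $S$ of a cubic graph $G$ satisfies $4|S|-v(G)\ge W(G)$.
\end{observation}

\begin{proof}
Let $U$ be a nonempty vertex set and let $s=|S\cap U|$. If $U\not\subseteq S$, then $G[U\setminus S]$ is a nonempty forest, so
$$\tfrac12\bigl(3|U|-d(U)\bigr)=e(G[U])\le 3s+(|U|-s-1).$$
This gives $4s-|U|\ge2-d(U)$, an inequality that is trivial when $U\subseteq S$. As $4s-|U|\equiv-|U|\pmod4$, we get $4s-|U|\ge w(U)$. Now sum over an optimal partition.
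\end{proof}

Thus the sets $S$ in Theorems~\ref{thm:one} and~\ref{thm:many} are minimum and satisfy $4|S|-v(G)=W(G)$, so these two theorems imply Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:one} in Section~\ref{sec:critical} and Theorem~\ref{thm:many} in Section~\ref{sec:matching}. From now on, $G$ is a $3$-connected cubic graph. In particular, $G$ is simple, and $d(U)\ge3$ whenever $\emptyset\ne U\ne V(G)$.

\section{The partition weight and the critical sets}\label{sec:critical}

For a graph $H$, let $b(H)$ be the number of its components of odd cycle rank. The following statement combines Nebesk\'y's formula for the maximum genus with the characterization of Jungerman and Xuong. Both are also recalled in~\cite[Section~3]{NSS2023}, together with Kotzig's lemma that a connected graph with an even number of edges splits into pairs of incident edges.

\begin{theorem}[Nebesk\'y~\cite{N1981}, Jungerman~\cite{J1978}, and Xuong~\cite{X1979}]\label{thm:nebesky}
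Let $H$ be a connected graph such that
$$c(H-A)+b(H-A)\le|A|+1\qquad\text{for every }A\subseteq E(H).$$
Then $H$ has a spanning tree $T$ for which $E(H)\setminus E(T)$ splits into disjoint pairs of incident edges.
\end{theorem}

We use two kinds of nonempty vertex sets. A set $U$ is \emph{saturated} if every partition of $U$ has weight at most $2-d(U)$. A set $U$ is \emph{critical} if it is odd and every partition of $U$ into at least two parts has weight less than $w(U)$. By the congruence modulo $4$, every such partition of a critical set has weight at most $w(U)-4=-d(U)$.

\begin{lemma}\label{lem:saturated}
If $U$ is saturated, then $G[U]$ has a feedback vertex set of size at most $\frac14\bigl(|U|+2-d(U)\bigr)$.
\end{lemma}

\begin{proof}
Let $H=G[U]$ and $A\subseteq E(H)$. Let $U_1,\ldots,U_p$ be the vertex sets of the components of $H-A$, and suppose that $o$ of these sets are odd. Let $A_0\subseteq A$ consist of the edges of $H$ joining two different sets $U_i$. If no edge of $A$ has both ends in $U_i$, then the component on $U_i$ is $G[U_i]$. Hence $b(H-A)\le o+|A\setminus A_0|$. Since $U$ is saturated,
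$$2-d(U)\ge\sum_{i=1}^p w(U_i)=2p+2o-d(U)-2|A_0|.$$
It follows that
$$c(H-A)+b(H-A)-|A|\le p+o-|A_0|\le1.$$
The case $A=\emptyset$ shows that $H$ is connected, so Theorem~\ref{thm:nebesky} applies and gives a spanning tree $T$. There are $(|U|-d(U)+2)/2$ edges of $H$ outside $T$. Deleting a common end of each pair of these edges leaves a subgraph of $T$.
\end{proof}

A critical set requires one exceptional vertex. The next lemma says that this vertex can be chosen anywhere on its boundary.

\begin{lemma}\label{lem:boundary}
Let $U$ be critical, and let $u\in U$ have a neighbor outside $U$. Then $G[U]$ has a feedback vertex set that contains $u$ and has size at most $\frac14\bigl(|U|+w(U)\bigr)$.
\end{lemma}

\begin{proof}
Let $U'=U\setminus\{u\}$, which is nonempty because a single vertex is even. Any partition $\cR$ of $U'$, together with $\{u\}$, is a partition of $U$ into at least two parts. Thus $w(\cR)-1\le-d(U)$. As $u$ has a neighbor outside $U$, we have $d(U')\le d(U)+1$. Applying the previous inequality to $\cR=\{U'\}$ gives $2-d(U')\le 1-d(U)$, so in fact $d(U')=d(U)+1$. Consequently every partition of $U'$ has weight at most $2-d(U')$, that is, $U'$ is saturated.

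Add $u$ to the set given by Lemma~\ref{lem:saturated} for $U'$. The result has size at most
$$1+\tfrac14\bigl(|U|-1+2-d(U)-1\bigr)=\tfrac14\bigl(|U|+4-d(U)\bigr)=\tfrac14\bigl(|U|+w(U)\bigr).\qedhere$$
\end{proof}

When $V(G)$ itself is critical, there is no boundary to use. We find a suitable edge inside a minimal odd side of a $3$-edge-cut instead.

\begin{lemma}\label{lem:edge}
If $V(G)$ is critical, then $G$ has an edge $xy$ such that $V(G)\setminus\{x,y\}$ is saturated.
\end{lemma}

\begin{proof}
Since $V(G)$ is odd, we have $v(G)\equiv0\pmod4$. Since it is critical, every partition of $V(G)$ into at least two parts has weight at most $0$.

Every nonempty proper subset $U$ of $V(G)$ has $w(U)\le1$, with equality exactly when $d(U)=3$ and $|U|\equiv3\pmod4$. The complement of a vertex has weight $1$, so we may choose an inclusion-minimal set $Z\subsetneq V(G)$ of weight $1$. As $|Z|\ge3$ and $d(Z)=3$, the graph $G[Z]$ has an edge $xy$.

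Suppose that $U_0=V(G)\setminus\{x,y\}$ is not saturated. Since $d(U_0)=4$ and $|U_0|\equiv2\pmod4$, some partition of $U_0$ has weight at least $2$. Adding the parts $\{x\}$ and $\{y\}$ gives a partition $\cP$ of $V(G)$ with $w(\cP)\ge0$. Define
$$\cP'=\{Z\}\cup\{U\setminus Z:U\in\cP,\ U\not\subseteq Z\}.$$
We compare the weights of $\cP$ and $\cP'$. Parts of $\cP$ disjoint from $Z$ are unchanged. Parts contained in $Z$ are proper subsets of $Z$, so they have weight at most $0$ by minimality. They include $\{x\}$ and $\{y\}$, and hence their total weight is at most $-2$. For each remaining part $U$, let $j(U)$ be the number of edges between the nonempty sets $U\cap Z$ and $U\setminus Z$.

\begin{claim}\label{claim:trim}
Each remaining part $U$ satisfies $w(U\setminus Z)\ge w(U)-2$. If $j(U)\le1$, then $w(U\setminus Z)\ge w(U)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:trim}]
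Put $I=U\cap Z$ and $j=j(U)$. From $d(U)=d(I)+d(U\setminus Z)-2j$ and $w(U)\le4-d(U)$ we obtain
\begin{equation}\label{eq:trim}
w(U\setminus Z)\ge2-d(U\setminus Z)\ge w(U)-2+d(I)-2j.
\end{equation}
Let $j'\ge j$ be the number of edges between $I$ and $V(G)\setminus Z$. The set $Z\setminus I$ contains $x$, so
$$3\le d(Z\setminus I)=d(Z)+d(I)-2j'\le3+d(I)-2j.$$
Thus $d(I)\ge2j$, and the first statement follows from \eqref{eq:trim}.

Now let $j\le1$. As $d(I)\ge3$, the second statement follows from \eqref{eq:trim} unless $j=1$ and $d(I)=3$. In that case \eqref{eq:trim} gives $w(U\setminus Z)\ge w(U)-1$. The set $I$ has odd size, and the minimality of $Z$ rules out $|I|\equiv3\pmod4$. Hence
$$w(U\setminus Z)\equiv w(U)+|I|\equiv w(U)+1\pmod4,$$
which forces $w(U\setminus Z)\ge w(U)+1$.
\end{proof}

Only three edges leave $Z$, so at most one part has $j(U)\ge2$. In passing from $\cP$ to $\cP'$ we therefore gain $1$ from the new part $Z$, gain at least $2$ by discarding the parts inside $Z$, and lose at most $2$ on the other parts. Thus $w(\cP')\ge w(\cP)+1\ge1$. This is a contradiction, because $\cP'$ has at least two parts.
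\end{proof}

We can now prove the first of our two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $V(G)$ is even, then $W(G)=2$ and $V(G)$ is saturated. Lemma~\ref{lem:saturated} gives a feedback vertex set $S$ with $4|S|-v(G)\le2$. By \eqref{eq:count}, $G-S$ is a tree.

If $V(G)$ is odd, then $W(G)=4$ and $V(G)$ is critical. Take an edge $xy$ as in Lemma~\ref{lem:edge}. By Lemma~\ref{lem:saturated}, the graph $G-\{x,y\}$ has a feedback vertex set of size at most $(v(G)-4)/4$. Adding $x$ and $y$ gives a feedback vertex set $S$ of $G$ with $4|S|-v(G)\le4$ and $e(G[S])\ge1$. Again $G-S$ is a tree by \eqref{eq:count}.
\end{proof}

We remark that if $G$ is cyclically $4$-edge-connected and $v(G)\equiv0\pmod4$, then the edge $xy$ can be prescribed arbitrarily. Indeed, the only sets of weight $1$ are then complements of single vertices. So every partition of $V(G)\setminus\{x,y\}$ has weight at most $0$, and hence at most $-2$ by the congruence modulo $4$.

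\section{The critical sets and the feedback vertex set}\label{sec:matching}

Throughout this section, $G$ is as in Theorem~\ref{thm:many}. Following the usual way of obtaining a Gallai--Edmonds-type decomposition, we fix an optimal partition $\cP$ with as many parts as possible. Then $|\cP|\ge2$. Splitting any part strictly decreases the weight, so every even part is saturated and every odd part is critical.

Let $Q$ be the loopless multigraph with vertex set $\cP$ whose edges are the edges of $G$ joining different parts. By Lemma~\ref{lem:boundary}, each odd part can use its exceptional vertex to cover one incident edge of $Q$. We want the uncovered edges of $Q$ to form a forest, and we want many edges to be covered at both ends.

Let $K$ be a matching of $Q$ in which every edge joins two odd parts, and let $B_K$ be the set of odd parts not incident with $K$. For nonempty $\cX\subseteq\cP$, let $e_K(\cX)$ be the number of edges of $Q-K$ with both ends in $\cX$, and define
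$$f_K(\cX)=|\cX|+|\cX\cap B_K|-1-e_K(\cX).$$
We call $K$ \emph{admissible} if $f_K(\cX)\ge0$ for every nonempty $\cX\subseteq\cP$.

\begin{observation}\label{obs:empty}
The empty matching is admissible, and every $K$ as above satisfies
\begin{equation}\label{eq:total}
f_K(\cP)+1=\tfrac12W(G)-|K|.
\end{equation}
\end{observation}

\begin{proof}
Let $U$ be the union of the parts in $\cX$. Their total weight is
$$2|\cX|+2|\cX\cap B_\emptyset|-2e_\emptyset(\cX)-d(U)=2f_\emptyset(\cX)+2-d(U).$$
Merging these parts cannot increase the weight of $\cP$, so this total is at least $w(U)\ge2-d(U)$. Hence $f_\emptyset(\cX)\ge0$. Taking $\cX=\cP$ gives $W(G)=2f_\emptyset(\cP)+2$. Finally, each edge of $K$ decreases $|B_K|$ by $2$ and $e_K(\cP)$ by $1$, which proves \eqref{eq:total}.
\end{proof}

To turn an admissible matching into a feedback vertex set, we use the matroid partition theorem.

\begin{theorem}[Edmonds and Fulkerson~\cite{EF1965}]\label{thm:partition}
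Let $M_1,\ldots,M_k$ be matroids on a finite set $E$, with rank functions $r_1,\ldots,r_k$. Then $E$ is a disjoint union of possibly empty sets $I_1,\ldots,I_k$, with $I_i$ independent in $M_i$, if and only if $|A|\le r_1(A)+\cdots+r_k(A)$ for every $A\subseteq E$.
\end{theorem}

\begin{lemma}\label{lem:glue}
If $K$ is admissible, then $G$ has a feedback vertex set $S$ with $4|S|-v(G)\le W(G)$ and $c(G-S)\le f_K(\cP)+1$.
\end{lemma}

\begin{proof}
We consider the following matroids on $E=E(Q)\setminus K$. The first is the cycle matroid of $Q-K$. In addition, for each $U\in B_K$ we take the matroid whose nonempty independent sets are the single edges incident with $U$.

Let $A\subseteq E$, and let $\cX_1,\ldots,\cX_p$ be the vertex sets of the components of the subgraph formed by $A$ and the ends of its edges. The sum of the ranks of $A$ in our matroids is
$$\sum_{i=1}^p\bigl(|\cX_i|-1+|\cX_i\cap B_K|\bigr)\ge\sum_{i=1}^p e_K(\cX_i)\ge|A|,$$
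because $K$ is admissible. By Theorem~\ref{thm:partition}, there is a forest $F\subseteq E$ of $Q$ such that the edges of $E\setminus F$ can be assigned to distinct members of $B_K$, each edge to one of its ends. Assign every edge of $K$ to both of its ends as well. Now each odd part has received at most one edge.

For each odd part $U$, let $u_U\in U$ be the end in $G$ of the edge assigned to $U$. If no edge was assigned, let $u_U$ be any vertex of $U$ with a neighbor outside $U$; such a vertex exists since $G$ is connected and $|\cP|\ge2$. Apply Lemma~\ref{lem:boundary} to each odd part $U$ with the vertex $u_U$, and apply Lemma~\ref{lem:saturated} to each even part. This gives, for every $U\in\cP$, a feedback vertex set $S_U$ of $G[U]$ with $4|S_U|-|U|\le w(U)$. Let $S$ be the union of these sets, so that $4|S|-v(G)\le W(G)$.

No cycle of $G-S$ lies inside a single part. Every edge of $G-S$ between different parts belongs to $F$, so any other cycle of $G-S$ would give a nonempty closed trail in the forest $F$. Therefore $S$ is a feedback vertex set of $G$. It contains both ends of each edge of $K$, and so \eqref{eq:count} and \eqref{eq:total} give
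$$c(G-S)=\tfrac12\bigl(4|S|-v(G)\bigr)-e(G[S])\le\tfrac12W(G)-|K|=f_K(\cP)+1.\qedhere$$
\end{proof}

It remains to show that an admissible matching can be extended until $f_K(\cP)$ is small. This is where the lower bound on edge cuts enters.

\begin{lemma}\label{lem:key}
Let $K$ be an inclusion-maximal admissible matching. If $f_K(\cP)>0$, then $3\bigl(f_K(\cP)+1\bigr)\le2|K|$.
\end{lemma}

\begin{proof}
Call a nonempty set $\cX\subseteq\cP$ \emph{tight} if $f_K(\cX)=0$. If $\cX$ and $\cY$ intersect, then counting edges gives
$$f_K(\cX\cup\cY)+f_K(\cX\cap\cY)\le f_K(\cX)+f_K(\cY).$$
As $K$ is admissible, the union of two intersecting tight sets is tight. Hence the maximal tight sets are pairwise disjoint. Call a vertex of $Q$ \emph{free} if it lies in no tight set. A vertex outside $B_K$ forms a tight set on its own, so every free vertex $U$ belongs to $B_K$ and satisfies $f_K(\{U\})=1$.

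\begin{claim}\label{claim:free}
No edge of $Q$ joins two free vertices.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:free}]
Suppose that $e$ is such an edge, and let $K'=K\cup\{e\}$. Both ends of $e$ lie in $B_K$, so $K'$ is again a matching between odd parts. If $\cX$ contains no end of $e$, then $f_{K'}(\cX)=f_K(\cX)$. If $\cX$ contains one or both ends of $e$, then $f_{K'}(\cX)=f_K(\cX)-1$, and $f_K(\cX)\ge1$ because these ends are free. Thus $K'$ is admissible, contrary to the maximality of $K$.
\end{proof}

Partition $\cP$ into \emph{classes}, namely the maximal tight sets and the singletons formed by free vertices. Suppose that there are $t$ classes of the first kind and $k$ of the second. Since $\cP$ is not tight and $|\cP|\ge2$, there are at least two classes. Let $m$ be the number of edges of $Q-K$ joining different classes. Summing $f_K+1$ over the classes gives
\begin{equation}\label{eq:classes}
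f_K(\cP)+1=t+2k-m.
\end{equation}

Each class corresponds to a nonempty proper subset of $V(G)$, and so at least three edges of $Q$ leave it. Consequently,
$$2m+2|K|\ge3(t+k).$$
Moreover, each free vertex is incident with at least three edges of $Q$. None of them lies in $K$, and by Claim~\ref{claim:free} none is incident with another free vertex. Hence
$$m\ge3k.$$
Adding these two inequalities yields $3m+2|K|\ge3t+6k$. By \eqref{eq:classes}, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Observation~\ref{obs:empty}, an admissible matching exists. Let $K$ be an inclusion-maximal one, and put $h=f_K(\cP)+1$. Lemma~\ref{lem:glue} gives a feedback vertex set $S$ with $4|S|-v(G)\le W(G)$ and $c(G-S)\le h$. If $h>1$, then Lemma~\ref{lem:key} and \eqref{eq:total} give
$$3h\le2|K|=W(G)-2h,$$
that is, $h\le W(G)/5$. In either case $c(G-S)\le\max\{1,W(G)/5\}$.
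\end{proof}

\section*{Declaration of AI usage}
This note was written by an AI system. Apart from the cited results, all arguments are given in full, and none relies on computer calculation.

\end{document}
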